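\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cEs}{\mathcal{E}^{K_s}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nf}{\Vert f\Vert_{\infty}}
\DeclareMathOperator{\tail}{Tail}
\allowdisplaybreaks

\begin{document}

\title[Harnack inequalities via a growth lemma]{Harnack inequalities for
nonsymmetric nonlocal forms: a short proof via a growth lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
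\keywords{nonlocal operator, nonsymmetric form, Harnack inequality, growth lemma}
\subjclass[2020]{47G20, 35B65, 35B45, 35R09}

\begin{abstract}
A short, self-contained proof is given of the parabolic and elliptic Harnack
inequalities of Kassmann and Weidner for nonlocal operators with nonsymmetric
kernels. Both follow from one growth lemma, which is obtained from two test
functions. The weak Harnack inequality, Moser iteration and covering arguments
are not used. The operator and its dual are treated together, and the critical
integrability exponent of the drift is included.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the Harnack inequalities
of \cite{KW2}. These concern the equations
\begin{alignat}{2}
\label{PDE}\tag{PDE}
\partial_t u-Lu&=f&\quad&\text{in } I_R(t_0)\times B_{2R},\\
\label{PDEdual}\tag{$\widehat{\text{PDE}}$}
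\partial_t u-\widehat Lu&=f&&\text{in } I_R(t_0)\times B_{2R},
\end{alignat}
where $I_R(t_0)=(t_0-R^\alpha,t_0+R^\alpha)$, the ball $B_{2R}=B_{2R}(x_0)$
lies in an open set $\Omega\subset\R^d$, $f$ is bounded,
\[
-Lu(x)=2\,\mathrm{p.v.}\int_{\R^d}(u(x)-u(y))K(x,y)\dd y,
\]
and $\widehat L$ is the dual of $L$. The kernel $K\ge0$ need not be symmetric,
and no pointwise lower bound by $|x-y|^{-d-\alpha}$ is imposed.

\subsection{Main results}
The assumptions are those of \cite{KW2} and are recalled in
Section~\ref{sec:prelim}. Suprema and infima of solutions are essential ones.
Put
\[
\tail(u,R)=R^\alpha\int_{B_{2R}\setminus B_{R/2}}
\frac{|u(y)|}{|y-x_0|^{d+\alpha}}\dd y
+R^\alpha\sup_{x\in B_{3R/2}}\int_{B_{2R}^c}|u(y)|K(x,y)\dd y,
\]
and define $\widehat{\tail}$ with $K(y,x)$ in place of $K(x,y)$.

\begin{theorem}\label{thm:par}
Assume \textup{(K2)}, \textup{(Cutoff)}, $(K^{\le}_{loc})$, \textup{(Sob)} and
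\textup{(Poinc)}. Let $0<c_1<c_2<c_3<c_4\le1$.
\begin{itemize}
\item[(i)] Let $(\mathrm{K1}_{loc})$ hold with
$\theta\in[\frac d\alpha,\infty]$. There is $c>0$ such that, whenever
$0<R\le1$ and $B_{2R}\subset\Omega$, each weak solution $u\ge0$ of \eqref{PDE}
satisfies
\begin{align*}
\sup_{(t_0-c_2R^\alpha,t_0-c_1R^\alpha)\times B_{R/4}}u
&\le c\inf_{(t_0+c_1R^\alpha,t_0+c_4R^\alpha)\times B_{R/2}}u\\
&\quad+c\sup_{t\in(t_0-c_3R^\alpha,t_0-c_1R^\alpha)}\tail(u(t),R)
+cR^\alpha\nf .
\end{align*}
\item[(ii)] Let $(\mathrm{K1}_{glob})$ hold with
$\theta\in(\frac d\alpha,\infty]$. Then the same is true for \eqref{PDEdual},
with $\widehat{\tail}$ in place of $\tail$.
\end{itemize}
\end{theorem}

For stationary solutions the tail can be removed.

\begin{theorem}\label{thm:ell}
Assume \textup{(K2)}, \textup{(Cutoff)} and $(\cE_{\ge})$.
\begin{itemize}
\item[(i)] Let \textup{(UJS)} hold, and $(\mathrm{K1}_{loc})$ with
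$\theta\in[\frac d\alpha,\infty]$. There is $c>0$ such that, whenever
$0<R\le1$ and $B_{2R}\subset\Omega$, each weak solution $u\ge0$ of $-Lu=f$ in
$B_{2R}$ satisfies
\[
\sup_{B_{R/4}}u\le c\Big(\inf_{B_{R/2}}u+R^\alpha\nf\Big).
\]
\item[(ii)] Let $(\widehat{\mathrm{UJS}})$ hold, and $(\mathrm{K1}_{glob})$ with
$\theta\in(\frac d\alpha,\infty]$. Then the same is true for $-\widehat Lu=f$.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain \cite[Theorems 1.1 and 1.4]{KW2}. There, the first one
is proved for one choice of $c_1,\dots,c_4$, and the second summand of the tail
lacks the factor $R^\alpha\le1$. The constant $c$ depends only on
$d,\alpha,\theta$, the constants in the assumptions and, in
Theorem~\ref{thm:par}, the $c_i$. This is also true for $\theta=d/\alpha$: no
smallness and no modulus of integrability of the drift enters.
\end{remark}

The proof in \cite{KW2} combines two results. One is an $L^\infty$--$L^1$
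estimate, derived from an $L^\infty$--$L^2$ estimate by covering and absorption.
The other is the weak Harnack inequality of \cite{KW1}, which follows the scheme
of \cite{FK}: two Moser iterations, a logarithmic estimate, a weighted
Poincar\'e inequality and the lemma of Bombieri and Giusti. The elliptic theorem
needs a separate tail lemma and a second run of the iteration. We use none of
these results. The savings come from three observations.
\begin{itemize}
\item[(i)] It suffices to control $u$ near one point, at which a weighted
supremum is almost attained. There the long-range contribution is bounded
directly by the tail in Theorem~\ref{thm:par}. A growth lemma
(Lemma~\ref{lem:growth}) with arbitrary dependence on the density parameter then
replaces both results above.
\item[(ii)] After transposing the kernel, $\widehat L$ is an operator of the form
$L$ plus a term of order zero. Each estimate is therefore proved only once.
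\item[(iii)] One bounded logarithmic test function propagates positivity in time,
shrinks sublevel sets, and gives the elliptic tail bound.
\end{itemize}

\subsection{Related literature}
For symmetric kernels, the parabolic Harnack inequality without a tail is proved
probabilistically in \cite{CKW}, and in \cite{KW3} from local boundedness and a
weak Harnack inequality. The closest simplifications that we know of are due to
Ciani and Nakamura \cite{CN}, who avoid covering arguments and the
John--Nirenberg lemma, and to Prasad \cite{Pra}, who uses a point selection and
barriers. Both draw positivity from interactions bounded below by
$|x-y|^{-d-\alpha}$. Such a bound is not available here, and neither paper treats
nonsymmetric kernels.

The devices that we combine are classical. Deriving a Harnack inequality from a
growth lemma at a weighted maximum goes back to Landis \cite{Lan} and to Krylov
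and Safonov \cite{KS}; see \cite[Theorem 2.5]{NU} for divergence form equations
with drift and \cite{CS} for nonlocal equations in nondivergence form. The use of
a truncated logarithm is due to Moser \cite{Mos} and Kruzhkov \cite{Kru}. Running
De Giorgi's iteration on sets that shrink to a point is the method of
Kilpel\"ainen and Mal\'y \cite{KM}, see also \cite{LSS}. Splitting a critical
drift into shells of small norm is an idea of Safonov \cite{Saf}, see also
\cite{NU,Che}. These works select one good shell and use the maximum principle,
whereas we pass through all shells around a point. Lemma~\ref{lem:cacc} is a
variant of the Caccioppoli estimates in \cite{KW2}, and the layer cake argument
in Lemma~\ref{lem:log} is that of \cite{DK,KW1}. The bound of the elliptic tail
by a local supremum is from \cite{DKP}, and (UJS) is used in it as in
\cite{Sch,KW2}.

\subsection{Outline}
Section~\ref{sec:prelim} contains the assumptions and reduces the two equations
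to one. Section~\ref{sec:DG} carries out the De Giorgi iteration. The growth
lemma is proved in Section~\ref{sec:growth}, and both theorems in
Section~\ref{sec:harnack}.

\section{Preliminaries}\label{sec:prelim}

Let $K_s(x,y)=\frac12(K(x,y)+K(y,x))$ and $K_a=K-K_s$. Then $|K_a|\le K_s$ and
$K\le2K_s$. We write $\Delta v=v(x)-v(y)$ and, for a symmetric kernel $J$,
\[
\cE^J_B(v,v)=\int_B\int_B|\Delta v|^2J(x,y)\dd y\dd x .
\]
In double integrals the outer variable is $x$, and $\dd y\dd x$ is often omitted.

\subsection{Discussion of main assumptions}
Fix $\alpha\in(0,2)$. As in \cite{KW2}, where the Sobolev exponent
$d/(d-\alpha)$ is used throughout, $\alpha<d$ is understood. In (K1), (K2) and
$(K^\le_{loc})$, $B$ is any ball in $\Omega$ of radius at most $2$, and
$v\in L^2(B)$.

\begin{assumption}[Cutoff]
If $0<\rho\le r\le1$ and $B_{r+\rho}(z)\subset\Omega$, some radially decreasing
$\tau:\R^d\to[0,1]$ with $\tau=1$ on $B_r(z)$, support in
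$\overline{B_{r+\rho}(z)}$ and $|\nabla\tau|\le\frac3{2\rho}$ satisfies
$\int|\Delta\tau|^2K_s(x,y)\dd y\le C\rho^{-\alpha}$ for $x\in B_{r+\rho}(z)$.
\end{assumption}

\begin{assumption}[K1]
There is a symmetric kernel $J\ge0$ which satisfies (Cutoff) and
$\cE^J_B(v,v)\le C\cEs_B(v,v)$, such that
\[
\Big\Vert\int_U\frac{|K_a(\cdot,y)|^2}{J(\cdot,y)}\dd y\Big\Vert_{L^\theta(U)}
\le C .
\]
Here $U=B$ in $(\mathrm{K1}_{loc})$ and $U=\R^d$ in $(\mathrm{K1}_{glob})$.
\end{assumption}

\begin{assumption}[K2]
There are $D<1$ and a symmetric kernel $j\ge0$ with $K\ge(1-D)j$ on $B\times B$,
and $\cEs_B(v,v)\le C\cE^j_B(v,v)$ whenever the left side is finite.
\end{assumption}

\begin{assumption}[$K^\le_{loc}$]
$K(x,y)\le C|x-y|^{-d-\alpha}$ on $B\times B$.
\end{assumption}

\begin{assumption}[Sob, Poinc]
For $0<\rho\le r\le1$, and $B_{r+\rho}\subset\Omega$ or $B_r\subset\Omega$
respectively,
\begin{align*}
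\Vert v\Vert^2_{L^{2d/(d-\alpha)}(B_r)}
&\le C\cEs_{B_{r+\rho}}(v,v)+C\rho^{-\alpha}\Vert v\Vert^2_{L^2(B_{r+\rho})},\\
\Vert v-[v]_{B_r}\Vert^2_{L^2(B_r)}&\le Cr^\alpha\cEs_{B_r}(v,v),
\end{align*}
where $[v]_{B_r}$ is the mean of $v$ over $B_r$.
\end{assumption}

\begin{assumption}[$\cE_\ge$]
$[v]^2_{H^{\alpha/2}(B)}\le C\cEs_B(v,v)$ for all balls $B\subset\Omega$.
\end{assumption}

\begin{assumption}[UJS]
$K(x,y)\le Cr^{-d}\int_{B_r(x)}K(z,y)\dd z$ if
$r\le\frac14\wedge\frac{|x-y|}4$ and $B_r(x)\subset\Omega$. Condition
$(\widehat{\mathrm{UJS}})$ is (UJS) for the transposed kernel $K(y,x)$.
\end{assumption}

By the fractional Sobolev and Poincar\'e inequalities on balls, $(\cE_\ge)$
implies (Sob) and (Poinc). Let $B_\rho(x)\subset\Omega$ and $\rho\le2$. Then
(Cutoff), with $z=x$ and both radii equal to $\rho/2$, gives
$\int_{B_\rho(x)^c}(K_s+J)(x,y)\dd y\le C\rho^{-\alpha}$. Summing over dyadic
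annuli, we get
\begin{equation}\label{eq:levy}
\int_{\R^d}\Big(1\wedge\frac{|x-y|^2}{\rho^2}\Big)(K_s+J)(x,y)\dd y
\le C\rho^{-\alpha}.
\end{equation}

From now on $B_{2R}\subset\Omega$ is fixed, and $x_0=0$. We call a ball
$B_r=B_r(x_1)$ \emph{admissible} if $B_{2r}(x_1)\subset B_{2R}$. To such a ball
and to $\kappa\in(0,\frac14]$ we attach
\[
B=B_{3r/2}(x_1),\qquad
\tau(x)=1\wedge\frac{((1+\kappa)r-|x-x_1|)_+}{\kappa r}.
\]
Unless stated otherwise, $\kappa=\frac14$. By \eqref{eq:levy},
\begin{equation}\label{eq:tau}
\int_{\R^d}|\Delta\tau|^2(K_s+J)(x,y)\dd y\le C_\kappa r^{-\alpha},
\qquad x\in B.
\end{equation}
Under the hypotheses of either theorem we also have
\begin{equation}\label{eq:upper}
K(x,y)\le C|x-y|^{-d-\alpha},\qquad x,y\in B .
\end{equation}
In Theorem~\ref{thm:par} this is assumed. In Theorem~\ref{thm:ell}, apply (UJS)
to $K$ or its transpose with radius $\rho=|x-y|/12\le r/4$, and then
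\eqref{eq:levy} at the point $y$.

\subsection{Weak solution concept}
Let $V$ be the space of functions $v:\R^d\to\R$ for which
$\Vert v\Vert^2_{L^2(B_{2R})}+\int_{B_{2R}}\int_{\R^d}|\Delta v|^2K_s$ is finite,
and let
\[
\cE(u,\phi)=\iint\Delta u\,\big(\Delta\phi\,K_s+(\phi(x)+\phi(y))K_a\big).
\]
A weak solution of \eqref{PDE} is a function $u\in L^2_{loc}(I_R(t_0);V)$ with
$\partial_tu\in L^1_{loc}(I_R(t_0);L^2(B_{2R}))$ such that
$(\partial_tu,\phi)+\cE(u,\phi)=(f,\phi)$ for a.e.\ $t$ and all $\phi\in V$ that
vanish outside $B_{2R}$. For \eqref{PDEdual}, $\cE(u,\phi)$ is replaced by
$\cE(\phi,u)$, and $V$ by $V\cap L^{2\theta'}(\R^d)$ in the condition on $u$.
Stationary solutions are the solutions that do not depend on $t$.

The map $t\mapsto u(t)\in L^2(B_{2R})$ is locally absolutely continuous, so the
chain rule in $t$ applies. We only use test functions $\tau^2\Phi(u)$ with
Lipschitz $\Phi$, which lie in $V$ by \eqref{eq:tau}. If $\phi$ vanishes outside
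$B$, then
\begin{equation}\label{eq:split}
\cE(u,\phi)=\int_B\int_B\Delta u\,\big(\phi(x)K(x,y)-\phi(y)K(y,x)\big)
+2\int_B\int_{B^c}\Delta u\,\phi(x)K(x,y).
\end{equation}

For $z=(t,x)$ put $I_r^\ominus(t)=(t-r^\alpha,t)$ and
$Q_r(z)=I^\ominus_r(t)\times B_r(x)$. We call $z$ a Lebesgue point if the mean of
$|u-u(z)|$ over $Q_r(z)$ tends to $0$ with $r$. Almost every point has this
property, by Lebesgue's theorem for the quasi-metric $|x|+|t|^{1/\alpha}$.

\subsection{Reduction to one equation}
In case (ii) of either theorem we replace $K$ by its transpose. This changes the
sign of $K_a$, turns $\widehat{\tail}$ and $(\widehat{\mathrm{UJS}})$ into $\tail$
and (UJS), and preserves the other assumptions. Since
$(u(x)+u(y))\Delta\phi+(\phi(x)+\phi(y))\Delta u=2\Delta(u\phi)$, both equations
now read
\begin{equation}\label{eq:eq}
(\partial_tu,\phi)+\cE(u,\phi)+\fb(u\phi)=(f,\phi),
\end{equation}
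where $\fb=0$ in case (i), and $\fb(\zeta)=-2\iint\Delta\zeta\,K_a$ in case (ii).
We put
\[
\omega(r)=0,\ U=B_{2R}\ \text{ in case (i)},\qquad
\omega(r)=r^{(\alpha-d/\theta)/2},\ U=\R^d\ \text{ in case (ii)},
\]
and $W(x)=\int_U|K_a(x,y)|^2J(x,y)^{-1}\dd y$. By (K1) and H\"older's inequality,
\begin{equation}\label{eq:W}
\Vert W\Vert_{L^{d/\alpha}(B_{2R})}\le C,\qquad
\int_{B_s}W\le Cs^{d-d/\theta}\le Cs^{d-\alpha}\quad\text{for }B_s\subset B_{2R}.
\end{equation}
The drift is always estimated by the Cauchy--Schwarz inequality: for
$E\subset U$,
\begin{equation}\label{eq:CS}
\int_B\int_E|p(x)\,q(x,y)\,K_a|
\le\Big(\int_Bp^2W\Big)^{1/2}\Big(\int_B\int_Eq^2J\Big)^{1/2}.
\end{equation}
In particular, if $\zeta$ vanishes outside $B$, then
\begin{equation}\label{eq:b}
|\fb(\zeta)|\le C\omega(r)\,r^{\frac{d-\alpha}2}
\Big(\int_B\int_{\R^d}|\Delta\zeta|^2J\Big)^{1/2}.
\end{equation}

In Sections~\ref{sec:DG} and~\ref{sec:growth}, $u$ is a solution of
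\eqref{eq:eq} of arbitrary sign, so the results apply to $-u$ as well. All time
intervals there are compactly contained in $I_R(t_0)$. Constants are
\emph{universal}, that is, they depend only on $d,\alpha,\theta$ and the constants
in the assumptions, unless a further dependence is indicated.

\section{Local boundedness via De Giorgi iteration}\label{sec:DG}

In this section $W$ is assumed to be small outside a ball $B_s$ on which an upper
bound for $u$ is known. The case $s=0$, $B_s=\emptyset$, is allowed.

\subsection{Caccioppoli estimate}

\begin{lemma}\label{lem:cacc}
There are $\eps_0,c,C>0$ with the following property. Let $B_r$ be admissible,
$r\le\frac12$, $0\le s\le2r$ and
$\Vert W\Vert_{L^{d/\alpha}(B_{2r}\setminus B_s)}\le\eps_0$. Let $k\in\R$,
$w=(u-k)_+$ and $p=\tau w$. Then, at a.e.\ time at which $w\le H$ on $B_s$,
\begin{equation}\label{eq:cacc}
\begin{split}
\frac{\mathrm d}{\mathrm dt}\Vert p\Vert_2^2
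+c\Vert p\Vert^2_{\frac{2d}{d-\alpha}}
\le C\Big(&r^{-\alpha}\Vert w\Vert^2_{L^2(B)}+r^{d+\alpha}(\nf+S)^2\\
&+k^2\omega(r)^2r^{d-\alpha}+H^2s^{d-\alpha}\Big),
\end{split}
\end{equation}
where $S=\sup_{x\in B_{5r/4}}\int_{B^c}w(y)K(x,y)\dd y$.
\end{lemma}

\begin{proof}
Put $Y^2=\cEs_B(p,p)+r^{-\alpha}\Vert w\Vert^2_{L^2(B)}$ and $Z^2=\int p^2W$.
By (Sob), (K1) and \eqref{eq:tau},
\[
\Vert p\Vert^2_{\frac{2d}{d-\alpha}}
+\int_B\int_{\R^d}\big(|\Delta p|^2+|\Delta(\tau p)|^2\big)J
+\int_B\int_Bw(y)^2|\Delta\tau|^2J\le CY^2 .
\]
H\"older's inequality outside $B_s$ and \eqref{eq:W} inside $B_s$ give
$Z^2\le C\eps_0Y^2+CH^2s^{d-\alpha}$.

We test \eqref{eq:eq} with $\phi=\tau^2w$. Since
$\phi(x)\Delta u\ge\phi(x)\Delta w$ for all $x,y$, formula \eqref{eq:split} shows
that $\cE(u,\phi)\ge\cE(w,\phi)$. On $B\times B$ we use
\[
\Delta w\,\Delta\phi=|\Delta p|^2-w(x)w(y)|\Delta\tau|^2,\qquad
\phi(x)\Delta w=p(x)\big(\Delta p-w(y)\Delta\tau\big).
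\]
By the first identity and \eqref{eq:tau}, the part of $\cE(w,\phi)$ on
$B\times B$ that contains $K_s$ is at least
$Y^2-Cr^{-\alpha}\Vert w\Vert^2_{L^2(B)}$. The part that contains $K_a$ equals
$2\int_B\int_B\phi(x)\Delta w\,K_a$. By the second identity and \eqref{eq:CS}, it
is at least $-CZY$. The last term of \eqref{eq:split} is at least $-2S\int\phi$.
Finally, $u\phi=p^2+k\tau p$, so \eqref{eq:CS} and \eqref{eq:b} yield
$|\fb(u\phi)|\le C(Z+|k|\omega(r)r^{(d-\alpha)/2})Y$. Altogether,
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\Vert p\Vert_2^2+Y^2
&\le Cr^{-\alpha}\Vert w\Vert^2_{L^2(B)}
+C(\nf+S)\,r^{d/2}\Vert w\Vert_{L^2(B)}\\
&\quad+C\big(Z+|k|\omega(r)r^{\frac{d-\alpha}2}\big)Y .
\end{align*}
For small $\eps_0$, Young's inequality gives \eqref{eq:cacc}.
\end{proof}

\subsection{Iteration on shrinking cylinders}

\begin{lemma}\label{lem:DG}
There is $\eps\in(0,\frac14]$ with the following property. Let $z_1=(t_1,x_1)$,
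let all balls be centered at $x_1$, and let $B_\rho$ be admissible. Let
$0<r\le\eps\rho$, $0\le s\le2r$, $I=I_r^\ominus(t_1)$, $k\in\R$, $H>0$,
$w=(u-k)_+$, and
\[
F=\nf+\sup_{(t,x)\in I\times B_{2r}}\int_{B_\rho^c}w(t,y)K(x,y)\dd y .
\]
Suppose that $\Vert W\Vert_{L^{d/\alpha}(B_{2r}\setminus B_s)}\le\eps$, that
$w\le H$ on $I\times B_s$, and that
\begin{equation}\label{eq:small}
\Big(r^{-d-\alpha}\int_I\int_{B_\rho}w^2\Big)^{1/2}+r^\alpha F+|k|\omega(r)
\le\eps H .
\end{equation}
\begin{itemize}
\item[(a)] If $s=0$ and $z_1$ is a Lebesgue point, then $u(z_1)\le k+H/2$.
\item[(b)] If $s>0$, then $u\le k+H/2$ on at least half of $Q_{\rho'}(z_1)$ for
some $0<\rho'\le r\wedge(s/\eps)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\eps\le\eps_0\wedge\frac14$. For $r'\le r$ and $l\in[k,k+H]$ define
\begin{align*}
X(r',l)^2&=(r')^{\alpha/2}\int_{I^\ominus_{r'}(t_1)}\int_{B_\rho}
\frac{(u(t,y)-l)_+^2}{(r'+|y-x_1|)^{d+3\alpha/2}}\dd y\dd t,\\
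e(r')&=(r')^\alpha F+(|k|+H)\,\omega(r')+H(s/r')^{(d-\alpha)/2}.
\end{align*}

Step 1: We claim that there are $\sigma\in(0,1)$ and $A>1$, independent of
$\eps$, such that for $s/2\le r'\le r$ and $h>0$,
\begin{equation}\label{eq:step}
X(r',l)+e(r')\le h\quad\Longrightarrow\quad X(\sigma r',l+Ah)\le h/2 .
\end{equation}
Apply Lemma~\ref{lem:cacc} with radius $r'$ and level $l$. By \eqref{eq:upper}
and the Cauchy--Schwarz inequality,
\[
\nf+S\le F+C(r')^{-\alpha/4}\Big(\int_{B_\rho}
\frac{(u-l)_+^2}{(r'+|y-x_1|)^{d+3\alpha/2}}\dd y\Big)^{1/2}.
\]
Hence the integral of the right side of \eqref{eq:cacc} over
$I^\ominus_{r'}(t_1)$ is at most $C(r')^dh^2$. Also,
$\Vert p\Vert_2^2\le C(r')^dh^2$ at some time in the first half of this interval.
Integrating from that time, we obtain on the second half $I'$
\[
\sup_{I'}\Vert p\Vert_2^2+\int_{I'}\Vert p\Vert^2_{\frac{2d}{d-\alpha}}
\le C(r')^dh^2 .
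\]
Since $\int p^{2+2\alpha/d}\le\Vert p\Vert_2^{2\alpha/d}
\Vert p\Vert^2_{2d/(d-\alpha)}$, it follows that
\[
\int_{I'}\int_{B_{r'}}(u-l-Ah)_+^2
\le(Ah)^{-2\alpha/d}\int_{I'}\int p^{2+2\alpha/d}
\le CA^{-2\alpha/d}(r')^{d+\alpha}h^2 .
\]
Outside $B_{r'}$ we have $\sigma r'+|y-x_1|\ge\frac12(r'+|y-x_1|)$. Thus, if
$\sigma^\alpha\le\frac12$,
\[
X(\sigma r',l+Ah)^2
\le C\big(\sigma^{-d-\alpha}A^{-2\alpha/d}+\sigma^{\alpha/2}\big)h^2 .
\]
Choosing first $\sigma$ and then $A$ proves \eqref{eq:step}.

Step 2: Let $r_n=\sigma^nr$, and let $n_*$ be the first $n\ge0$ with
$r_n\le s/\eps$. If $s=0$, then $n_*=\infty$. Put $k_0=k$, $h_{-1}=2\eps H$ and,
for $0\le n<n_*$,
\[
h_n=\tfrac12h_{n-1}+e(r_n),\qquad k_{n+1}=k_n+Ah_n .
\]
Each of the three terms of $e(r_n)$ is geometric in $n$. By \eqref{eq:small} and
$r\le\eps$,
\[
\sum_{-1\le n<n_*}h_n\le4\eps H+2\sum_{0\le n<n_*}e(r_n)
\le C\big(\eps+\omega(\eps)+\eps^{(d-\alpha)/2}\big)H .
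\]
For small $\eps$, all $k_n$ therefore lie in $[k,k+H/4]$. We have
$X(r_0,k_0)\le\eps H$, so \eqref{eq:step} gives $X(r_n,k_n)\le h_{n-1}/2$ for all
finite $n\le n_*$. By Chebyshev's inequality, the proportion of $Q_{r_n}(z_1)$ on
which $u>k+H/2$ is at most $C(h_{n-1}/H)^2$. This is at most $\frac12$ if $\eps$
is small. Now let $n\to\infty$ for (a), and take $n=n_*$ for (b).
\end{proof}

\section{Growth lemma}\label{sec:growth}

In this section $B_r=B_r(x_1)$ is admissible, $k\in\R$, $h>0$, and $v=u-k$
satisfies
\begin{equation}\label{eq:pos}
\begin{gathered}
v\ge0\quad\text{in }(t_1,t_2)\times B_{3r/2},\\
r^\alpha\Big(\nf+\sup_{(t_1,t_2)\times B_{5r/4}}
\int_{\R^d}v_-(t,y)K(x,y)\dd y\Big)+|k|\omega(r)\le h .
\end{gathered}
\end{equation}
This condition persists if $h$ is increased, if the time interval is shortened,
or if $B_r$ is replaced by $B_\rho(x_2)$ with $x_2\in B_{r/2}$ and $\rho\le r/2$.

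\subsection{Logarithmic estimate}
For $\Lambda\ge2$ and $a\ge0$ let
\[
G(a)=\log\frac{a+\Lambda h}{a+h},\qquad
\psi(a)=-G'(a)=\frac1{a+h}-\frac1{a+\Lambda h}.
\]
Then $0\le\psi\le1/(a+h)$ and $\psi^2\le-\psi'\le2\psi/(a+h)$. For $0\le a\le b$,
the Cauchy--Schwarz inequality and the monotonicity of $\psi$ give
\begin{equation}\label{eq:alg}
\begin{split}
(b-a)(\psi(a)-\psi(b))&\ge(G(a)-G(b))^2,\\
(b-a)\psi(b)&\le1\wedge(G(a)-G(b)).
\end{split}
\end{equation}

\begin{lemma}\label{lem:log}
Assume \eqref{eq:pos}. Let $\kappa\in(0,\frac14]$, $g=G(v)$ and
$\phi=\tau^2\psi(v)$. Then for a.e.\ $t\in(t_1,t_2)$,
\[
\frac{\mathrm d}{\mathrm dt}\int\tau^2g+c\,\cEs_{B_r}(g,g)
+2\int_B\int_{B^c}\phi(x)v_+(y)K(x,y)\le C_\kappa r^{d-\alpha},
\]
where $c$ and $C_\kappa$ do not depend on $\Lambda$.
\end{lemma}

\begin{proof}
Constants $C$ may depend on $\kappa$. Testing \eqref{eq:eq} with $\phi$ gives
\[
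\frac{\mathrm d}{\mathrm dt}\int\tau^2g-\cE(v,\phi)=\fb(u\phi)-(f,\phi),
\]
and $|(f,\phi)|\le Cr^{d-\alpha}$ by \eqref{eq:pos}. Put
$m=\tau(x)\wedge\tau(y)$ and $Y^2=\int_B\int_Bm^2|\Delta g|^2K_s$. We apply (K1)
and (K2) on the balls $\{\tau^2>\xi\}$ and integrate over $\xi\in(0,1)$. This
yields
\begin{equation}\label{eq:cake}
c\int_B\int_Bm^2|\Delta g|^2J\le Y^2\le C\int_B\int_Bm^2|\Delta g|^2j .
\end{equation}

Step 1: The integrand of $-\cE(v,\phi)$ on $B\times B$ in \eqref{eq:split} is
symmetric in $(x,y)$. If $a=v(x)\le b=v(y)$, it equals
\[
(b-a)(\psi(a)-\psi(b))\tau^2(x)K(x,y)
+(b-a)\psi(b)\big(\tau^2(x)K(x,y)-\tau^2(y)K(y,x)\big).
\]
The modulus of the last bracket is at most
$2m^2|K_a|+2(2m|\Delta\tau|+|\Delta\tau|^2)K_s$. By \eqref{eq:alg} and (K2), the
integrand is thus at least
\[
(1-D)m^2|\Delta g|^2j-2m^2|\Delta g||K_a|-4m|\Delta g||\Delta\tau|K_s
-2|\Delta\tau|^2K_s .
\]
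By \eqref{eq:cake}, \eqref{eq:CS}, \eqref{eq:W} and \eqref{eq:tau}, its integral
is at least $cY^2-Cr^{(d-\alpha)/2}Y-Cr^{d-\alpha}$.

Step 2: For $x\in B$ and $y\notin B$ we have
$\phi(x)v(x)\le\tau^2(x)=|\Delta\tau|^2$, and so
\[
-\phi(x)\Delta v\ge\phi(x)v_+(y)-h^{-1}\tau^2(x)v_-(y)-|\Delta\tau|^2 .
\]
Integrated against $K$, the last two terms contribute at least $-Cr^{d-\alpha}$,
by \eqref{eq:pos} and \eqref{eq:tau}.

Step 3: We have $u\phi=\tau^2q(v)$ with $q(a)=(a+k)\psi(a)$. Here
$|q|\le1+|k|/h$ and $|q'|\le3(1+|k|/h)\psi$. Consequently
\[
|\Delta(u\phi)|\le3(1+|k|/h)\big(m|\Delta g|+|\Delta\tau|\big),
\]
where $m|\Delta g|$ is read as $0$ outside $B\times B$. Since
$\omega(r)(1+|k|/h)\le2$, estimates \eqref{eq:b}, \eqref{eq:cake} and
\eqref{eq:tau} give $|\fb(u\phi)|\le Cr^{(d-\alpha)/2}Y+Cr^{d-\alpha}$.

The lemma follows from Young's inequality and $Y^2\ge\cEs_{B_r}(g,g)$.
\end{proof}

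\begin{lemma}\label{lem:measure}
For $\delta,\nu\in(0,1)$ there is $\Lambda=\Lambda(\delta,\nu)\ge2$ such that the
following holds. Assume \eqref{eq:pos}, $t_2-t_1\le2r^\alpha$ and
$|\{v(t_1)\ge\Lambda h\}\cap B_r|\ge\delta|B_r|$. Then
\[
\big|\{v<h\}\cap\big((t_1,t_2)\times B_r\big)\big|\le\nu r^{d+\alpha}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\log\Lambda$. Then $0\le g\le\ell$. Moreover, $g\le\log2$ where
$v\ge\Lambda h$, and $g\ge\ell-\log2$ where $v<h$. Choose $\kappa$ with
$(1+\kappa)^d\le1+\delta/2$, so that
$\int\tau^2g(t_1)\le((1-\delta/2)\ell+\log2)|B_r|$. Integrating
Lemma~\ref{lem:log} in time and using (Poinc), we find
\begin{gather*}
[g(t)]_{B_r}\le(1-\delta/2)\ell+C_\delta\quad\text{for }t_1<t<t_2,\\
\int_{t_1}^{t_2}\int_{B_r}\big(g-[g(t)]_{B_r}\big)^2
\le C_\delta\,\ell\,r^{d+\alpha}.
\end{gather*}
For large $\ell$, the first bound gives $g-[g(t)]_{B_r}\ge\delta\ell/4$ on the set
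in question. By the second, this set has measure at most
$C_\delta\ell^{-1}r^{d+\alpha}$.
\end{proof}

\subsection{Pointwise lower bound}

\begin{lemma}[growth lemma]\label{lem:growth}
For $\delta\in(0,1)$ there is $\Gamma(\delta)\ge1$ such that the following holds.
Assume \eqref{eq:pos}, $\delta r^\alpha\le t_2-t_1\le2r^\alpha$ and
\[
|\{v(t_1)\ge\Gamma(\delta)h\}\cap B_r|\ge\delta|B_r| .
\]
Then $v(z_2)\ge h$ at every Lebesgue point $z_2=(t_2,x_2)$ with $x_2\in B_{r/2}$.
\end{lemma}

\begin{proof}
We approach $z_2$ through shrinking cylinders, and lose a fixed factor only when a
fixed portion of the norm of $W$ has been left behind. Let
$\rho_0=(\frac12\wedge\delta^{1/\alpha})r$. For $\rho\le\rho_0$, let $P(\rho,H)$
be the statement that $v\ge H$ on at least half of $Q_\rho(z_2)$. Let $\eps$ be as
in Lemma~\ref{lem:DG}.

Step 1: In this step balls are centered at $x_2$. We claim that there are
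universal $\lambda,\Lambda$ such that, for $H\ge h$, the statement
$P(\rho,\Lambda H)$ implies one of the following:
\begin{itemize}
\item[(A)] $v(z_2)\ge H/2$;
\item[(B)] $P(\rho',H/2)$ holds for some $\rho'<\rho$ with
$\Vert W\Vert_{L^{d/\alpha}(B_{2\lambda\rho}\setminus B_{2\lambda\rho'})}\ge\eps$.
\end{itemize}
Let $\lambda\le\eps/2$, $\lambda^\alpha\le\frac14$ and
$\Lambda=\Lambda(\frac14,\nu)$. By $P(\rho,\Lambda H)$, there is a time in
$(t_2-\rho^\alpha,t_2-\rho^\alpha/4)$ at which $v\ge\Lambda H$ on at least a
quarter of $B_\rho$. By Lemma~\ref{lem:measure}, the set $\{v<H\}$ has measure at
most $\nu\rho^{d+\alpha}$ in $I^\ominus_{\lambda\rho}(t_2)\times B_\rho$.

We apply Lemma~\ref{lem:DG} at $z_2$ to the solution $-u$, with level $-k-H$ and
radii $\lambda\rho$ and $\rho$. Then $w=(H-v)_+\le H+v_-$, and $w\le H$ in
$B_\rho$. By \eqref{eq:pos} and \eqref{eq:levy}, the left side of
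\eqref{eq:small} is at most
\[
\big((\nu\lambda^{-d-\alpha})^{1/2}+C\lambda^\alpha+2\omega(\lambda)\big)H .
\]
We fix $\lambda$ and then $\nu$ so that this is at most $\eps H$. If
$\Vert W\Vert_{L^{d/\alpha}(B_{2\lambda\rho})}\le\eps$, we take $s=0$ and get (A).
Otherwise we take $s>0$ with
$\Vert W\Vert_{L^{d/\alpha}(B_{2\lambda\rho}\setminus B_s)}=\eps$. We get
$P(\rho',H/2)$ with $\rho'\le\lambda\rho$ and
$2\lambda\rho'\le2\lambda s/\eps\le s$, which is (B).

Step 2: By \eqref{eq:W} there is a universal integer $n$ with
$n\eps^{d/\alpha}>\int_{B_{2R}}W^{d/\alpha}$. If $\Gamma(\delta)$ is large enough,
Lemma~\ref{lem:measure} in $B_r(x_1)$, with $(2\Lambda)^nh$ in place of $h$, gives
$P(\rho_0,(2\Lambda)^nh)$. We now apply Step 1 repeatedly. Each application
divides the level by $2\Lambda$. The shells in (B) are disjoint, so (B) cannot
occur $n$ times. Hence (A) occurs within the first $n$ applications, and
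$v(z_2)\ge h$.
\end{proof}

\section{Harnack inequalities}\label{sec:harnack}

\begin{proof}[Proof of Theorems \ref{thm:par} and \ref{thm:ell}]
In the parabolic case let
\[
T=R^\alpha\nf+\sup_{t\in(t_0-c_3R^\alpha,t_0-c_1R^\alpha)}\tail(u(t),R),
\]
which we may assume to be finite. In the elliptic case let $T=R^\alpha\nf$, regard
$u$ as constant in time, and fix any $c_1,\dots,c_4$ as in Theorem~\ref{thm:par}.
Constants may now depend on the $c_i$.

Put $\delta_0=\frac124^{-d}$ and $\Gamma_0=\Gamma(\delta_0)$, and fix $N\ge d$
with $2^N\ge\Gamma_0$. With $\underline t=t_0-\frac12(c_2+c_3)R^\alpha$, define
\begin{gather*}
Q=(\underline t,t_0-c_1R^\alpha)\times B_{3R/4},\qquad
\rho(t,x)=(t-\underline t)^{1/\alpha}\wedge\big(\tfrac34R-|x|\big)
\wedge\tfrac14R,\\
H=\sup_Q\,(\rho/R)^Nu .
\end{gather*}
The supremum in either theorem is at most $CH$. It is therefore enough to find
$c_*\in(0,1]$ such that
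\begin{equation}\label{eq:goal}
T<c_*H\quad\Longrightarrow\quad
u\ge c_*H\ \text{ a.e.\ in }(t_0+c_1R^\alpha,t_0+R^\alpha)\times B_{R/2}.
\end{equation}

Step 1: We show that $H<\infty$. We use Lemma~\ref{lem:DG}(a) at the points
$z_1\in Q$, with $k=s=0$ and outer radius $R/4$. Take $r\le\eps R/4$ so small that
$r^\alpha<\frac12(c_3-c_2)R^\alpha$ and
$\Vert W\Vert_{L^{d/\alpha}(B_{2r}(x_1))}\le\eps$ for all $x_1\in B_{3R/4}$. The
lemma shows that $u$ is bounded in $Q$, provided that $F$ is bounded uniformly in
$z_1$. In the parabolic case this follows from $(K^\le_{loc})$, $T<\infty$ and the
continuity of $t\mapsto u(t)\in L^2(B_{2R})$. In the elliptic case, (UJS) with
radius $R/32$ gives
\[
F\le\nf+CR^{-d}\int_{B_R}\int_{|x-y|>R/16}\big(|\Delta u|+u(x)\big)K_s ,
\]
which is finite by $u\in V$ and \eqref{eq:levy}. Only the finiteness of $H$ is
used below.

Step 2: We select a point. Assume $T<H$, and let $\eta=1/(4\Gamma_0)$. Choose a
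Lebesgue point $z_*=(t_*,x_*)\in Q$ with $(\rho_*/R)^Nu(z_*)>(1-\eta)H$, where
$\rho_*=\rho(z_*)$. Put $M=(1+\eta)(R/\rho_*)^NH$. Then
\begin{equation}\label{eq:near}
M-u(z_*)<2\eta M=M/(2\Gamma_0).
\end{equation}
Moreover, $u\le M$ a.e.\ in the part of $Q$ where $\rho\ge(1+\eta)^{-1/N}\rho_*$.
Let $r_1=\lambda_1\rho_*$, with $\lambda_1=\lambda_1(\alpha,N,\eta)$ so small that
this part contains $Q_{2r_1}(z_*)$. Since $\rho(t,y)\ge\rho(t,x_*)$ for
$y\in B_{R/2}$, we obtain
\begin{equation}\label{eq:M}
u\le M\quad\text{in }I^\ominus_{2r_1}(t_*)\times
\big(B_{2r_1}(x_*)\cup B_{R/2}\big).
\end{equation}

Step 3: We claim that
\begin{equation}\label{eq:tail}
\int_{\R^d}(u(t,y)-M)_+K(x,y)\dd y\le CMr_1^{-\alpha}
\quad\text{in }Q_{r_1/2}(z_*).
\end{equation}
In the parabolic case, \eqref{eq:M} and $(K^\le_{loc})$ bound the left side by
\[
Cr_1^{-d-\alpha}\int_{B_{2R}\setminus B_{R/2}}u(t,y)\dd y+R^{-\alpha}T
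\le Cr_1^{-\alpha}(R/r_1)^dT .
\]
This gives \eqref{eq:tail}, because $T<H$ and $N\ge d$. In the elliptic case we
apply Lemma~\ref{lem:log} in $B_{r_1}(x_*)$ with $k=0$, $h=M$ and $\Lambda=2$. The
time derivative vanishes, and $\phi\ge1/(6M)$ on $B_{r_1}(x_*)$ by \eqref{eq:M}.
Hence
\[
\int_{B_{r_1}(x_*)}\int_{B_{3r_1/2}(x_*)^c}u(y)K(x,y)\le CMr_1^{d-\alpha},
\]
and \eqref{eq:tail} follows from \eqref{eq:M} and (UJS) with radius $r_1/4$.

Step 4: We apply the growth lemma to $v=M-u$, that is, to the solution $-u$ and the
level $k=-M$. Let $r=\lambda_2r_1$ with $\lambda_2\le\frac14$, and let
$\vartheta_0=t_*-r^\alpha$. By \eqref{eq:M} and \eqref{eq:tail}, condition
\eqref{eq:pos} holds for $B_r(x_*)$ and $(\vartheta_0,t_*)$ with $h=M/(2\Gamma_0)$,
as soon as $C\lambda_2^\alpha+\omega(\lambda_2)\le1/(2\Gamma_0)$. We fix such a
$\lambda_2\le\mu$, where $\mu\in(0,\frac14]$ is chosen with
$(2\mu)^\alpha\le(1-2^{-\alpha})c_1$.

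If $v(\vartheta_0)\ge M/2$ held on half of $B_r(x_*)$, Lemma~\ref{lem:growth} would
give $v(z_*)\ge h$, contrary to \eqref{eq:near}. This proves the case $i=0$ of the
statement
\begin{equation}\label{eq:chain}
u(\vartheta_i)\ge M_i:=\tfrac12\Gamma_0^{-i}M
\quad\text{on at least half of }B_{2^ir}(x_*),
\end{equation}
where $\vartheta_{i+1}=\vartheta_i+(2^{i+2}r)^\alpha$.

Step 5: We apply the growth lemma to $u$. Let $n\ge0$ be the largest integer with
$2^nr\le\mu R$. The choice of $\mu$ gives $\vartheta_n-\vartheta_0\le c_1R^\alpha$,
so that $\vartheta_n\le t_0$. By the choice of $N$,
\[
M_n\ge\tfrac12(r/R)^NM\ge\tfrac12(\lambda_1\lambda_2)^NH .
\]
Put $\delta_1=c_1\wedge\frac12(\mu/2)^d$ and
$c_*=(\lambda_1\lambda_2)^N/(2\Gamma(\delta_1))$, and assume $T<c_*H$. Since
$u\ge0$, condition \eqref{eq:pos} holds for $v=u$ and $k=0$ in every admissible
ball and for every $h\ge c_*H$.

Suppose that \eqref{eq:chain} holds for some $i<n$. Then
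$\{u(\vartheta_i)\ge M_i\}$ has density at least $\delta_0$ in the admissible ball
$B_{2^{i+2}r}(x_*)$. Lemma~\ref{lem:growth} gives $u\ge M_{i+1}$ a.e.\ in
$B_{2^{i+1}r}(x_*)$ during a time interval that ends at $\vartheta_{i+1}$. By
continuity in $L^2$, the same holds at time $\vartheta_{i+1}$. By induction,
\eqref{eq:chain} holds for $i=n$.

Finally, $B_{2^nr}(x_*)\subset B_R$ and $2^nr>\mu R/2$. So
$u(\vartheta_n)\ge M_n\ge\Gamma(\delta_1)c_*H$ on a set of density at least
$\delta_1$ in $B_R$. Every $t\in(t_0+c_1R^\alpha,t_0+R^\alpha)$ satisfies
$\delta_1R^\alpha\le t-\vartheta_n\le2R^\alpha$. Hence Lemma~\ref{lem:growth},
applied in $B_R$, proves \eqref{eq:goal}.
\end{proof}

\end{document}
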